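# A short proof, without Fourier analysis, of the Steinhaus theorem for sets of large Hausdorff content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pramanik and Raani proved that if two Borel sets in $[0,1]^d$, $d\ge2$, have $s$-dimensional dyadic Hausdorff content close to $1$, with $s$ close to $d$, then their distance set contains a fixed interval. We give a short elementary proof. It uses inclusion–exclusion at one dyadic scale and a telescoping sum over the finer scales. The only result quoted is Frostman's lemma, and for compact sets even that is unnecessary. The proof also improves the parameters and determines the optimal left endpoint of the interval up to a power of $d-s$.

## 1. Introduction

Fix $d\ge2$. For $E,F\subseteq\mathbb R^d$ put
$$\Delta(E,F)=\{|x-y|:x\in E,\ y\in F\}.$$
The dyadic Hausdorff content $\mathcal H^s_\infty(E)$ is the infimum of $\sum_i\ell(Q_i)^s$ over countable covers of $E$ by closed dyadic cubes $Q_i$, where $\ell$ denotes side length. It is subadditive, and $\mathcal H^s_\infty(E\cap Q)\le\ell(Q)^s$ for every dyadic cube $Q$. We write $|U|$ for the Lebesgue measure of a set $U$. The letters $c,C,C_1$ denote positive constants depending only on $d$.

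### Previous results

Steinhaus [9] showed that the distance set of a set of positive measure contains an interval. Boardman [2] made this uniform: his argument gives an interval $[0,b]$ common to all pairs of subsets of $[0,1]^d$ of measure at least $1-\rho$, provided $\rho<1/2$. Mattila and Sjölin [7] showed that $\Delta(E,E)$ contains some interval when the Borel set $E$ has dimension greater than $(d+1)/2$. The first uniform result for null sets is the main theorem of Pramanik and Raani.

**Theorem A** ([8, Theorem 1.1]). *There is $\rho_d\in(0,1)$ such that for each $\rho\in(0,\rho_d]$ there are $0<a_\rho<b_\rho<1$ and $\varepsilon_\rho\in(0,1)$, all tending to $0$ with $\rho$, with the following property. If $s\ge d-\varepsilon_\rho$ and $E,F\subseteq[0,1]^d$ are Borel sets with $\mathcal H^s_\infty(E),\mathcal H^s_\infty(F)\ge1-\rho$, then*
$$\Delta(E,F)\supseteq[a_\rho,b_\rho].$$
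*Moreover, there is $c_0=c_0(d)>0$ such that, for each $\kappa\in(0,1)$ and all $\rho$ sufficiently small in terms of $\kappa$ and $d$, one can take*
$$a_\rho=\rho^{c_0},\qquad b_\rho=\rho^{c_0\kappa},\qquad \varepsilon_\rho=\frac{c_0\rho}{\log(1/\rho)}.$$

This is part (b) of their theorem. Part (a) is the case $\rho=\rho_d$. See also the recent lecture notes [4].

The only earlier proof I know is the one in [8, §§5–8], which follows the spectral gap method of Kuca, Orponen and Sahlsten [5]. It constructs a limiting measure on pairs of points at distance $t$ and writes its mass as a Fourier integral over three frequency ranges. High frequencies are controlled by Riesz energies and the Fourier decay of the sphere. Middle frequencies are controlled by building measures with a spectral gap. Low frequencies need a further argument when $E\ne F$.

### What is new

The proof below needs no Fourier transform, energy integral, limiting configuration measure or spectral gap, and it treats $E=F$ and $E\neq F$ alike. It establishes one inequality.

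**Theorem 1.** *Let $s=d-\varepsilon$ with $0\le\varepsilon\le\frac1{10}$. Let $E,F\subseteq[0,1]^d$ be Borel sets, and suppose that $t>0$ does not belong to $\Delta(E,F)$. Then for every $h\in\{1,\frac12,\frac14,\dots\}$,*
$$h^{\varepsilon}\bigl(\mathcal H^s_\infty(E)+\mathcal H^s_\infty(F)\bigr)\le 1+\sqrt d\,t+C_1(h/t)^{1/4}.\tag{1}$$

Taking $h$ near $t^2$ gives the following statement, which contains Theorem A.

**Corollary 2.** *There is $b=b(d)\in(0,\frac1{20}]$ with the following property. If $0<a\le b$, and $E,F\subseteq[0,1]^d$ are Borel sets with*
$$\mathcal H^s_\infty(E)+\mathcal H^s_\infty(F)\ge\frac32\quad\text{for some}\quad s\ge d-\frac1{20\log(1/a)},$$
*then $\Delta(E,F)\supseteq[a,b]$.*

Compared with Theorem A, the right endpoint is fixed, the contents need not tend to $1$ as $a\to0$, and the factor $\rho$ in $\varepsilon_\rho$ disappears.

Sections 2–4 contain the whole proof of Theorem A. Section 5 is a supplement: it reaches every $\rho<1/2$ and shows that (1) gives an essentially optimal left endpoint.

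The individual ingredients are classical. The inclusion–exclusion step is that of Steinhaus and Boardman. Comparing a distance count with a coarser count by means of curvature goes back to Bourgain [3]. Lemma 3 is a standard $TT^*$ argument.

Applying Frostman's lemma cube by cube is taken from [5, 8]. Those papers first arrange that *every* small cube carries large content, and then reweight the cubes to imitate a smooth function. Here each cube receives mass proportional to its own content, which may be zero. Inclusion–exclusion needs nothing more.

### The one quoted result

**Frostman's lemma** ([6, Theorem 8.8]; see also [1, Appendix B]). *Let $B\subseteq[0,1]^d$ be a Borel set and $0<s\le d$. There is a Borel measure $\mu$, with compact support contained in $B$, such that $\mu(B)=\mathcal H^s_\infty(B)$ and $\mu(R)\le C\ell(R)^s$ for every cube $R$.*

In [6] the measure gives mass at most $r^s$ to each ball of radius $r$, and its total mass is at least $c$ times the usual Hausdorff content of $B$. The usual and dyadic contents are comparable, so multiplying by a bounded factor gives the form above. If the content is zero, take $\mu=0$. The same lemma is used in [8].

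## 2. Spherical means of oscillating functions

Let $\sigma$ be the uniform probability measure on the unit sphere. Fix $t>0$ and put
$$Mu(x)=\int u(x+t\omega)\,d\sigma(\omega).$$
Since $\sigma$ is symmetric, $M$ is self-adjoint on real $L^2(\mathbb R^d)$.

**Lemma 3.** *Let $r\in\{1,\frac12,\frac14,\dots\}$. Let $u$ be a bounded real Borel function that vanishes outside $[0,1]^d$ and has integral zero on each dyadic cube of side $r$. Then*
$$\|Mu\|_2\le C(r/t)^{1/4}\|u\|_\infty .$$

*Proof.* Let $\omega,\omega'$ be independent with law $\sigma$. The angle $\theta$ between them has density $c\sin^{d-2}\theta$ on $[0,\pi]$. Hence the length $p=|\omega-\omega'|=2\sin(\theta/2)$ has density $c\,p^{d-2}(4-p^2)^{(d-3)/2}$ on $(0,2)$. By rotation invariance, the vector $\omega-\omega'$ has density
$$K(y)=c\,|y|^{-1}(4-|y|^2)^{(d-3)/2}\quad\text{for }0<|y|<2,$$
with $K=0$ elsewhere.

As a function of $|y|\in(0,2)$, this decreases if $d\ge3$, and decreases and then increases if $d=2$. So, up to a null set, $U_\lambda=\{K>\lambda\}$ is a ball, or the union of a ball and an annulus, inside $B(0,2)$. Translation by $z$ therefore changes $U_\lambda$ by a set of measure at most $C|z|$. Also $|U_\lambda|\le C\lambda^{-2}$, because $K(y)\le C|y|^{-1}+C(2-|y|)^{-1/2}$ for $0<|y|<2$. Thus
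$$\int|K(y+z)-K(y)|\,dy=\int_0^\infty|(U_\lambda-z)\,\triangle\,U_\lambda|\,d\lambda\le C\int_0^\infty\min(|z|,\lambda^{-2})\,d\lambda\le C|z|^{1/2}.\tag{2}$$

Expanding the square gives $\|Mu\|_2^2=\int uv$, where
$$v(x)=\int u(x+ty)K(y)\,dy=\int u(ty)K(y-x/t)\,dy .$$
By (2), $v$ varies by at most $C(r/t)^{1/2}\|u\|_\infty$ on a cube of side $r$. On each dyadic cube of side $r$ we may subtract from $v$ its value at the centre without changing $\int uv$. Hence $\int uv\le C(r/t)^{1/2}\|u\|_\infty^2$. ∎

## 3. Proof of Theorem 1

For $j\ge0$, let $\mathcal D_j$ be the partition of $[0,1)^d$ into half-open dyadic cubes of side $2^{-j}h$.

**Step 1: step functions.** For each $Q\in\mathcal D_0$, let $\mu_Q$ be the measure given by Frostman's lemma for $E\cap Q$. Put
$$\mu=h^\varepsilon\sum_{Q\in\mathcal D_0}\mu_Q,\qquad f_j=\sum_{R\in\mathcal D_j}\frac{\mu(R)}{|R|}\,\mathbf 1_R .$$
These functions have four properties.

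- **(a)** $0\le f_0\le1$ and $\int f_0\ge h^\varepsilon\mathcal H^s_\infty(E)$.
- **(b)** $0\le f_j\le C2^{j\varepsilon}$.
- **(c)** $f_{j+1}-f_j$ has integral zero on each cube of $\mathcal D_j$.
- **(d)** There is a compact $E'\subseteq E$ such that, for all $j$, $f_j$ vanishes on the cubes of $\mathcal D_j$ that miss $E'$.

The first part of (a) holds because $\mu(Q)=h^\varepsilon\mathcal H^s_\infty(E\cap Q)\le h^{\varepsilon+s}=|Q|$ for $Q\in\mathcal D_0$. The second part is subadditivity of content; the faces of $[0,1]^d$ have content zero since $s>d-1$. For (b), each cube of $\mathcal D_j$ lies in a single cube of $\mathcal D_0$, so $f_j\le Ch^\varepsilon(2^{-j}h)^{s-d}=C2^{j\varepsilon}$. Property (c) is additivity of $\mu$, and (d) holds with $E'=\operatorname{supp}\mu$.

Construct $g_j$ and $F'$ from $F$ in the same way, and set
$$L_j=\langle f_j,Mg_j\rangle=\iint f_j(x)\,g_j(x+t\omega)\,dx\,d\sigma(\omega).$$

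**Step 2: a lower bound for $L_0$.** Fix $\omega$. Both $f_0$ and $g_0(\cdot+t\omega)$ vanish outside
$$W=[0,1]^d\cup([0,1]^d-t\omega),$$
and $|W|\le1+t\sum_i|\omega_i|\le1+\sqrt d\,t$. Integrate over $W$ the inequality $\alpha\beta\ge\alpha+\beta-1$, valid for $\alpha,\beta\in[0,1]$, and then average in $\omega$. By (a),
$$L_0\ge h^\varepsilon\bigl(\mathcal H^s_\infty(E)+\mathcal H^s_\infty(F)\bigr)-1-\sqrt d\,t.\tag{3}$$

**Step 3: an upper bound for $L_0$.** If $L_j\ne0$, then by (d) the number $t$ lies within $2\sqrt d\,2^{-j}h$ of $\Delta(E',F')$. This set is compact and does not contain $t$. So $L_j=0$ for all large $j$.

Since $M$ is self-adjoint,
$$L_{j+1}-L_j=\langle M(f_{j+1}-f_j),\,g_{j+1}\rangle+\langle f_j,\,M(g_{j+1}-g_j)\rangle .$$
By (c), Lemma 3 applies to both differences with $r=2^{-j}h$. By (b), the $L^\infty$ and $L^2$ norms of $f_j,f_{j+1},g_j,g_{j+1}$ are at most $C2^{j\varepsilon}$. The Cauchy–Schwarz inequality and $\varepsilon\le\frac1{10}$ give
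$$|L_{j+1}-L_j|\le C(2^{-j}h/t)^{1/4}\,2^{2j\varepsilon}\le C(h/t)^{1/4}\,2^{-j/20}.$$
Summing over $j$ gives $L_0\le C_1(h/t)^{1/4}$. Together with (3), this is (1). ∎

**Remark.** For compact sets, Frostman's lemma can be omitted. Give each $Q\in\mathcal D_0$ the mass $w(Q)=\mathcal H^s_\infty(E\cap Q)$. By subadditivity, any mass $w(R)\le\mathcal H^s_\infty(E\cap R)$ can be divided among the children $R'$ of $R$ so that $0\le w(R')\le\mathcal H^s_\infty(E\cap R')$. Do this repeatedly, and let $f_j=h^\varepsilon w(R)/|R|$ on each $R\in\mathcal D_j$. Then (a)–(d) hold with $E'=E$.

## 4. Proofs of Corollary 2 and Theorem A

*Proof of Corollary 2.* Choose $b\in(0,\frac1{20}]$ with $\sqrt d\,b+C_1b^{1/4}\le\frac14$. Contents vanish for $s>d$, so $\varepsilon=d-s$ satisfies
$$0\le\varepsilon\le\frac1{20\log(1/a)}\le\frac1{10}.$$
Suppose that $t\in[a,b]$ is not in $\Delta(E,F)$, and take a power of two $h\in[t^3,t^2]$. The right side of (1) is at most $\frac54$. But $h^\varepsilon\ge a^{3\varepsilon}\ge e^{-3/20}\ge\frac{17}{20}$, so the left side is at least $\frac{51}{40}>\frac54$. This is a contradiction. ∎

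*Proof of Theorem A.* Let $\kappa\in(0,1)$ and $0<\rho\le b^{1/\kappa}$. Then $\rho\le b\le\frac1{20}$, so
$$2(1-\rho)\ge\frac32,\qquad \frac{\rho}{\log(1/\rho)}\le\frac1{20\log(1/\rho)}.$$
If $s\ge d-\rho/\log(1/\rho)$ and both contents are at least $1-\rho$, then Corollary 2 with $a=\rho$ gives
$$\Delta(E,F)\supseteq[\rho,b]\supseteq[\rho,\rho^\kappa].$$
This is the second assertion of Theorem A, with $c_0=1$. Taking $\kappa=\frac12$ and $\rho_d=b^2$ gives the first. ∎

The structure theorem [8, Theorem 1.2] and the results on large distances [8, Theorems 1.4 and 1.5] follow from Theorem A by rescaling, as in [8]. Indeed, suppose that the part of $E$ in a cube of side $v$, rescaled to the unit cube, has content at least $1-\rho$. Then $\Delta(E,E)\supseteq[va_\rho,vb_\rho]$. If this happens along a sequence $v_n\to\infty$ with $v_{n+1}/v_n\le b_\rho/a_\rho$, these intervals cover a half-line.

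## 5. The optimal left endpoint

Pramanik and Raani ask for the sharp parameters in their theorem [8, §11.1]. Inequality (1) determines the exponential rate at which the left endpoint can tend to zero with $d-s$.

**Theorem 4.** *Let $0\le\rho<\frac12$, $m=2-2\rho$ and $s=d-\varepsilon$.*

1. *Let $0<\beta<(1-2\rho)/\sqrt d$, and let $\varepsilon>0$ be sufficiently small in terms of $d,\rho,\beta$. Then all Borel sets $E,F\subseteq[0,1]^d$ with $\mathcal H^s_\infty(E),\mathcal H^s_\infty(F)\ge1-\rho$ satisfy*
$$\Delta(E,F)\supseteq\bigl[C\varepsilon^{-4}m^{-1/\varepsilon},\ \beta\bigr].$$
2. *For every $0<\varepsilon\le\frac12$ there are compact sets $E,F\subseteq[0,1]^d$ with $\mathcal H^s_\infty(E),\mathcal H^s_\infty(F)\ge1-\rho$ and*
$$\Delta(E,F)\cap\bigl[0,\ \tfrac18\varepsilon\, m^{-1/\varepsilon}\bigr]=\varnothing .$$

*Proof of part 1.* We may assume $C_1\ge1$. Put $a=2eC_1^4\varepsilon^{-4}m^{-1/\varepsilon}$. Suppose that $t\in(0,\beta]$ is not in $\Delta(E,F)$. Choose a power of two $h$ with
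$$\tfrac12(\varepsilon/C_1)^4t<h\le(\varepsilon/C_1)^4t .$$
Then (1) gives $mh^\varepsilon\le1+\sqrt d\,t+\varepsilon\le e^\varepsilon(1+\sqrt d\,t)$. Since $m(h/e)^\varepsilon>(t/a)^\varepsilon$, we obtain
$$\phi(t):=(t/a)^\varepsilon-1-\sqrt d\,t<0 .$$

For small $\varepsilon$ we have $2a<\beta$ and $\phi(2a)\ge\varepsilon\log2-2\sqrt d\,a>0$, because $a$ is exponentially small in $1/\varepsilon$. Also $\phi(\beta)\to m-1-\sqrt d\,\beta>0$ as $\varepsilon\to0$. Since $\phi$ is concave, it is positive on $[2a,\beta]$ for small $\varepsilon$. Hence $t\notin[2a,\beta]$.

*Proof of part 2.* Choose a power of two $r$ with $\frac18m^{-1/\varepsilon}<r\le\frac14m^{-1/\varepsilon}$. Consider the slabs
$$[kr,(k+1-\varepsilon)r]\times[0,1]^{d-1},\qquad 0\le k<1/r .$$
Let $E$ be the union of those with $k$ even, and $F$ the union of those with $k$ odd. The distance between $E$ and $F$ is $\varepsilon r>\frac18\varepsilon m^{-1/\varepsilon}$.

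Let $\nu$ be $m/(1-\varepsilon)$ times Lebesgue measure on $E$. Its total mass is $m/2=1-\rho$. Let $Q$ be a dyadic cube of side $\ell$. If $\ell\ge2r$, then by periodicity $\nu(Q)\le(1-\rho)\min(1,\ell^d)\le\ell^s$. If $\ell\le r$, then
$$\nu(Q)\le\frac{m\,r^\varepsilon}{1-\varepsilon}\,\ell^s\le\frac{4^{-\varepsilon}}{1-\varepsilon}\,\ell^s\le\ell^s,$$
since $4^{-\varepsilon}\le1-\varepsilon$ on $[0,\frac12]$ by convexity. Summing over any dyadic cover of $E$ gives $\mathcal H^s_\infty(E)\ge1-\rho$. The same argument applies to $F$. ∎

For $\frac12<\rho<1$ the left endpoint cannot tend to zero at all. The slabs $\{x_1\le1-\rho\}$ and $\{x_1\ge\rho\}$ in $[0,1]^d$ have measure $1-\rho$, hence content at least $1-\rho$ for every $s\le d$, and they are at distance $2\rho-1$. No optimality is claimed for the right endpoint.
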